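\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fl}{(-\Delta)^s}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{A short proof of the pointwise Hadamard formula for the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional Laplacian, Hadamard formula, Green function, Robin function}

\begin{document}

\begin{abstract}
We give a short proof of the formulas of Djitte and Sueur for the shape derivative of the Green function of $(-\Delta)^s$, and of solutions of the Dirichlet problem, in a bounded $C^{1,1}$ open set. A reciprocity identity turns the difference quotient into an integral over the thin region swept by the boundary, and its limit is a Beta integral. The boundary behaviour needed for this is obtained from the explicit formulas for a ball. No operator with variable kernel and no Pohozaev identity is used. The argument also covers right-hand sides that are only bounded.
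\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

Let $s\in(0,1)$ and let $N>2s$ be an integer. The fractional Laplacian on $\R^N$ is the operator with symbol $|\xi|^{2s}$, that is,
\[
\fl u(x)=c_{N,s}\,\mathrm{p.v.}\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy,
\qquad c_{N,s}=\frac{s4^s\,\Gamma(\frac N2+s)}{\pi^{N/2}\,\Gamma(1-s)}.
\]
Throughout, $\Omega\subset\R^N$ is a bounded open set of class $C^{1,1}$, $\nu$ is its outward normal, and $\delta$ is the signed distance to $\partial\Omega$, positive in $\Omega$. For bounded $h$, the problem
\begin{equation}\label{Dir}
\fl u=h\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^N\setminus\Omega,
\end{equation}
has a unique weak solution $u\in H^s(\R^N)$. We are concerned with the first-order change of $u(x)$ when $\Omega$ is deformed.

\begin{Definition}\label{def-deformation}
A deformation is a family $(\Phi_t)_{|t|<1}$ of diffeomorphisms of $\R^N$ such that $\Phi_0=\Id$ and $t\mapsto\Phi_t\in C^{1,1}(\overline B,\R^N)$ is of class $C^1$ for every ball $B$. We write
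\[
Y:=\partial_t\Phi_t|_{t=0},\qquad \Omega_t:=\Phi_t(\Omega),
\]
and we let $u_t$ be the solution of \eqref{Dir} in $\Omega_t$. The function $u$ is called shape differentiable in the direction $Y$ if
\[
u'(x):=\partial_t\big[u_t(\Phi_t(x))\big]_{t=0}-\nabla u(x)\cdot Y(x)
\]
exists at every $x\in\Omega$.
\end{Definition}

This includes the deformations of \cite{DS}, which are globally $C^{1,1}$ in space and $C^2$ in $t$. A deformation is fixed from now on. The formulas involve the fractional trace
\[
\gamma_0^s(w)(\sigma):=\lim_{\Omega\ni z\to\sigma}\frac{w(z)}{\delta(z)^s},\qquad\sigma\in\partial\Omega,
\]
and the Green function
\[
G^s_\Omega(x,y)=F(y-x)-H^s_\Omega(x,y),\qquad
F(z):=\frac{\Gamma(\frac N2-s)}{4^s\pi^{N/2}\Gamma(s)}\,|z|^{2s-N}.
\]
Here $x\in\Omega$, and $H^s_\Omega(x,\cdot)$ is the bounded continuous function on $\R^N$ that is $s$-harmonic in $\Omega$ and equals $F(\cdot-x)$ outside $\Omega$. The traces below exist by \cite{RS}; our proof also shows their existence.

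\begin{thm}\label{thm-u}
Let $h$ be measurable and bounded in a neighbourhood of $\overline\Omega$. Then, locally uniformly in $x\in\Omega$,
\begin{equation}\label{var-u}
\lim_{t\to0}\frac{u_t(x)-u(x)}{t}
=\Gamma(1+s)^2\int_{\partial\Omega}\gamma_0^s(G^s_\Omega(x,\cdot))\,\gamma_0^s(u)\,Y\cdot\nu\,d\sigma .
\end{equation}
If $h$ is Lipschitz in that neighbourhood, then $u$ is shape differentiable in the direction $Y$, and $u'(x)$ equals the right-hand side of \eqref{var-u}.
\end{thm}

This is proved in Section \ref{sec-u}.

\begin{remark}
The assertion for Lipschitz $h$ is due to Djitte and Sueur \cite[Theorem 1.2]{DS}. They anticipated in \cite[Remark 1.3]{DS} that \eqref{var-u} should hold for less regular data.
\end{remark}

We turn to the Green function itself. For the Laplacian, Hadamard \cite{Hadamard} found that its variation is
\[
\int_{\partial\Omega}\partial_\nu G_\Omega(x,\cdot)\,\partial_\nu G_\Omega(y,\cdot)\,Y\cdot\nu\,d\sigma;
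\]
see \cite{GS,HP} for later developments. For the fractional Laplacian, shape derivatives of energies were computed by Dalibard and G\'erard-Varet \cite{DGV} when $s=1/2$ and $N=2$, and by Djitte, Fall and Weth \cite{DFW} for all $s$. The pointwise formula is the main result of \cite{DS}, and is stated in the following terms; see also the earlier preprint \cite{DS23}.

\begin{Definition}
The function $G^s_\Omega$ is called shape differentiable in the direction $Y$ if
\[
DG^s_\Omega(Y)(x,y):=\partial_t\big[G^s_{\Omega_t}(\Phi_t(x),\Phi_t(y))\big]_{t=0}
-\nabla_xG^s_\Omega(x,y)\cdot Y(x)-\nabla_yG^s_\Omega(x,y)\cdot Y(y)
\]
exists for all distinct $x,y\in\Omega$.
\end{Definition}

\begin{thm}[{\cite[Theorem 1.5]{DS}}]\label{thm-G}
The Green function is shape differentiable in the direction $Y$, and for distinct $x,y\in\Omega$,
\begin{equation}\label{var-G}
DG^s_\Omega(Y)(x,y)=\Gamma(1+s)^2\int_{\partial\Omega}\gamma_0^s(G^s_\Omega(x,\cdot))\,\gamma_0^s(G^s_\Omega(y,\cdot))\,Y\cdot\nu\,d\sigma .
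\end{equation}
\end{thm}

The proof, in Section \ref{sec-G}, shows that $(G^s_{\Omega_t}-G^s_\Omega)/t=(H^s_\Omega-H^s_{\Omega_t})/t$ converges to the right-hand side of \eqref{var-G} locally uniformly in $\Omega\times\Omega$, diagonal included. It therefore also gives the variation of the Robin function $R^s_\Omega(x):=H^s_\Omega(x,x)$.

\begin{cor}[{\cite[Corollary 1.7]{DS}}]\label{cor-R}
For every $x\in\Omega$,
\[
\partial_t\big[R^s_{\Omega_t}(\Phi_t(x))\big]_{t=0}-2\nabla_xH^s_\Omega(x,x)\cdot Y(x)
=-\Gamma(1+s)^2\int_{\partial\Omega}\gamma_0^s(G^s_\Omega(x,\cdot))^2\,Y\cdot\nu\,d\sigma .
\]
\end{cor}

In \cite{DS} the equation is pulled back to $\Omega$. Differentiability is then deduced from the regularity theory and Green function estimates of \cite{KW} for variable kernels. The derivative is identified through three successive cut-off limits, one of which is taken from \cite{DFW}. A pull-back is also used in the recent work \cite{GNR}, which identifies $u'$ for $s=1/2$, $h=1$ and smooth $\Omega$ on the way to a second variation.

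Here the operator is never transformed, and the proof has three steps.
\begin{enumerate}
\item For bounded data, the symmetry of $\fl$ expresses $\int f\,(u_t-u)$ exactly as an integral over $\Omega\triangle\Omega_t$ (Lemma \ref{lem-identity}).
\item In this region one factor of the integrand has size $|t|^s$ and the other has size $|t|^{-s}$. Both have explicit limits after rescaling, and dominated convergence gives the derivative (Proposition \ref{prop-main}).
\item Smoothing the pole of $F$ changes $G^s_{\Omega_t}$ by a function independent of $t$. Dirac data are therefore a special case of bounded data (Lemma \ref{lem-pole}).
\end{enumerate}

The idea behind the first two steps comes from Fern\'andez-Real and Ros-Oton \cite[Sections 1 and 2]{FR}. They compute the first variation of the fractional one-phase energy by integrating over the region between two nested smooth domains, using the exterior expansion \eqref{lim-T} with the same constant. What we add is a bilinear version for domains that need not be nested, an elementary proof that the trace is stable under $C^{1,1}$ deformations (Lemma \ref{lem-trace}), and the passage to pointwise formulas. Smoothing the fundamental solution is a familiar way to obtain mean value formulas, see \cite[Section 2]{Silvestre}. Reading boundary limits from Poisson integrals is likewise familiar in potential theory, see \cite{BKK}.

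\section{Notations and classical facts}\label{sec-not}

We write $a_\pm=\max(\pm a,0)$, and $\|\cdot\|$ for the norm of $L^\infty(\R^N)$. Integrals with no stated domain are over $\R^N$. The parameter $t$ is always small, and constants $C$ do not depend on it. We denote by $\delta_t$ and $\nu_t$ the signed distance and the outward normal of $\Omega_t$.

For $f\in L^\infty(\R^N)$, let $S_tf$ be the weak solution of $\fl w=f$ in $\Omega_t$, $w=0$ outside $\Omega_t$. The weak formulation gives
\begin{equation}\label{sym}
\int f\,S_tg=\int g\,S_tf .
\end{equation}
We also set
\[
T_tf(z):=c_{N,s}\int\frac{S_tf(y)}{|z-y|^{N+2s}}\,dy\quad\text{for }z\notin\overline{\Omega_t},
\qquad T_tf:=0\quad\text{on }\overline{\Omega_t}.
\]
Thus $\fl S_tf=-T_tf$ outside $\overline{\Omega_t}$.

\subsection*{Facts on the fractional Laplacian}
We use only the following standard results.
\begin{enumerate}
\item[(F1)] Let $U$ be a bounded $C^{1,1}$ open set and $f\in L^\infty(U)$. The weak solution of $\fl w=f$ in $U$, $w=0$ outside $U$, is continuous on $\R^N$, and belongs to $C^1(U)$ if $f$ is Lipschitz \cite[Propositions 1.1 and 1.4]{RS}. It is given in $U$ by $w(x)=\int_UG^s_U(x,y)f(y)\,dy$, see \cite{Abatangelo}.
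\item[(F2)] Let $U$ be bounded and open, and let $w$ be bounded and continuous on $\R^N$. If $\fl w\geq0$ in $\mathcal D'(U)$ and $w\geq0$ outside $U$, then $w\geq0$ \cite[Section 2]{Silvestre}.
\item[(F3)] If $w$ is bounded and continuous on $\R^N$ and $s$-harmonic in $B=B_r(z_0)$, then $w=P_Bw$ in $B$. Here $P_B$ is the Poisson integral of M.~Riesz \cite[Chapter I]{Landkof}: for a constant $p_{N,s}>0$,
\[
P_Bw(z):=p_{N,s}\int_{\R^N\setminus B}\Big(\frac{r^2-|z-z_0|^2}{|\xi-z_0|^2-r^2}\Big)^s\frac{w(\xi)}{|\xi-z|^N}\,d\xi .
\]
\item[(F4)] There is $\kappa=\kappa(N,s)>0$ such that $\fl(r^2-|z|^2)_+^s=\kappa$ in $B_r(0)$ \cite{Getoor}. By the Kelvin transform \cite[Appendix]{RS}, the function $\psi(z):=|z|^{-N}(|z|^2-1)_+^s$ satisfies $\fl\psi=\kappa|z|^{-N-2s}$ for $|z|>1$.
\end{enumerate}

Let $B=B_r(z_0)\subset\Omega_t$, and let $w$ solve the Dirichlet problem in $B$ with right-hand side $f$. Applying (F3) to $S_tf-w$, and bounding $w$ by (F2) and (F4), we get
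\begin{equation}\label{ball}
|S_tf(z)-P_BS_tf(z)|=|w(z)|\leq\kappa^{-1}\|f\|\,(r^2-|z-z_0|^2)^s,\qquad z\in B.
\end{equation}

\subsection*{Facts on the domains}
For small $r_1>0$, the map $(\sigma,r)\mapsto\sigma+r\nu(\sigma)$ is bi-Lipschitz from $\partial\Omega\times(-r_1,r_1)$ onto $\{|\delta|<r_1\}$. In these normal coordinates, $\delta=-r$ and $dz=(1+O(r))\,dr\,d\sigma$. When $N=1$, $d\sigma$ is the counting measure.

Fix a ball $B_*$ containing $\{\delta>-2\}$. By Definition \ref{def-deformation} and the inverse function theorem, there is $M>0$ such that
\begin{equation}\label{close}
\|\Phi_t-\Id\|_{C^{1,1}(\overline{B_*})}+\|\Phi_t^{-1}-\Id\|_{C^{1,1}(\overline{B_*})}\leq M|t|.
\end{equation}
In particular $|Y|\leq M$ on $B_*$. If $z\in\Omega\triangle\Omega_t$, then exactly one of $z,\Phi_t^{-1}(z)$ lies in $\Omega$, and exactly one of $z,\Phi_t(z)$ lies in $\Omega_t$. Hence
\begin{equation}\label{thin}
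|\delta|,\ |\delta\circ\Phi_t^{-1}|,\ |\delta_t|\leq M|t|\qquad\text{on }\Omega\triangle\Omega_t.
\end{equation}

\section{Preliminary estimates and a reciprocity identity}

The first lemma is a consequence of Taylor's formula. Its proof is in Appendix \ref{app}.

\begin{Lemma}\label{lem-geom}
There is $r_0>0$ such that the following hold.
\begin{enumerate}
\item[(a)] For small $t$ and $p\in\partial\Omega_t$, the ball $B_{r_0}(p-r_0\nu_t(p))$ lies in $\Omega_t$, and the ball $B_{r_0}(p+r_0\nu_t(p))$ lies in its complement.
\item[(b)] If $(t,p)\to(0,\sigma)$ with $p\in\partial\Omega_t$ and $\sigma\in\partial\Omega$, then $\nu_t(p)\to\nu(\sigma)$.
\item[(c)] If $\sigma\in\partial\Omega$, $\xi\in\R^N$ and $z_t=\sigma+t\xi+o(t)$, then $\delta_t(z_t)/t\to(Y(\sigma)-\xi)\cdot\nu(\sigma)$ as $t\to0^+$.
\end{enumerate}
\end{Lemma}

Next we run the barrier argument of \cite[Section 2]{RS}, with constants independent of $t$.

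\begin{Lemma}\label{lem-bounds}
For $f\in L^\infty(\R^N)$,
\[
|S_tf|\leq C\|f\|(\delta_t)_+^s,\qquad
|T_tf|\leq C\|f\|\,|\delta_t|^{-s},\qquad
\|S_tf-S_0f\|\leq C\|f\|\,|t|^s .
\]
\end{Lemma}

\begin{proof}
Given $z\in\Omega_t$, let $B_{r_0}(z_0)$ be the exterior ball at a point of $\partial\Omega_t$ nearest to $z$. By (F4), the function $\Psi:=\psi((\cdot-z_0)/r_0)\geq0$ satisfies
\[
\fl\Psi=\kappa r_0^N|\cdot-z_0|^{-N-2s}\geq 1/C\qquad\text{in }\Omega_t.
\]
So $|S_tf|\leq C\|f\|\Psi$ by (F2). Since $\Psi(z)\leq C\delta_t(z)^s$, the first bound follows.

If $z\notin\overline{\Omega_t}$ and $y\in\Omega_t$, then $\delta_t(y)$ and $|\delta_t(z)|$ are both at most $|z-y|$. Hence
\[
|T_tf(z)|\leq C\|f\|\int_{|\zeta|\geq|\delta_t(z)|}|\zeta|^{-N-s}\,d\zeta\leq C\|f\|\,|\delta_t(z)|^{-s}.
\]

Finally, $S_tf-S_0f$ is $s$-harmonic in $\Omega\cap\Omega_t$. Outside this set it is bounded by $C\|f\||t|^s$, by the first bound and \eqref{thin}. The third bound now follows from (F2).
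\end{proof}

The following is Green's second identity for two different domains.

\begin{Lemma}\label{lem-identity}
For $f,g\in L^\infty(\R^N)$,
\begin{equation}\label{identity}
\int f\,(S_tg-S_0g)=\int_{\Omega_t\setminus\Omega}(f+T_0f)\,S_tg-\int_{\Omega\setminus\Omega_t}(g+T_tg)\,S_0f .
\end{equation}
\end{Lemma}

\begin{proof}
Fix $t$ and put $\mu:=g1_{\Omega_t}-T_tg$. This function is integrable, by Lemma \ref{lem-bounds} and because $T_tg=O(|z|^{-N-2s})$ at infinity. Let $\phi_\eps=\eps^{-N}\phi(\cdot/\eps)$ be an even mollifier supported in $B_\eps(0)$. The kernel $J_\eps:=\fl\phi_\eps$ is even, and $|J_\eps(\zeta)|\leq C(\eps+|\zeta|)^{-N-2s}$ by scaling.

Since $\fl S_tg=\mu$ away from $\partial\Omega_t$, we have $J_\eps*S_tg=\phi_\eps*\mu$ on $\{|\delta_t|>\eps\}$. The remaining strip $\{|\delta_t|\leq\eps\}$ has measure $O(\eps)$, and there Lemma \ref{lem-bounds} gives
\[
|J_\eps*S_tg|\leq C\|g\|\int(\eps+|\zeta|)^{s}(\eps+|\zeta|)^{-N-2s}\,d\zeta\leq C\|g\|\eps^{-s}.
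\]
As $s<1$, it follows that $J_\eps*S_tg\to\mu$ in $L^1(\R^N)$. In the same way, $J_\eps*S_0f\to f1_\Omega-T_0f$ in $L^1(\R^N)$. Letting $\eps\to0$ in $\int(J_\eps*S_0f)\,S_tg=\int(J_\eps*S_tg)\,S_0f$, we obtain
\[
\int_\Omega f\,S_tg-\int_{\Omega_t\setminus\Omega}T_0f\,S_tg=\int_{\Omega_t}g\,S_0f-\int_{\Omega\setminus\Omega_t}T_tg\,S_0f .
\]
The first term on the left is $\int fS_tg-\int_{\Omega_t\setminus\Omega}fS_tg$. By \eqref{sym}, the first term on the right is $\int fS_0g-\int_{\Omega\setminus\Omega_t}gS_0f$. This gives \eqref{identity}.
\end{proof}

\section{Two convergence results}

In this section $f\in L^\infty(\R^N)$ and $\sigma\in\partial\Omega$ are fixed, and constants may depend on $f$. We first show that the trace exists and is stable under the deformation.

\begin{Lemma}\label{lem-trace}
The quotient $S_tf(z)/\delta_t(z)^s$ has a limit as $(t,z)\to(0,\sigma)$ with $z\in\Omega_t$. Since $t=0$ is allowed, this limit is $\gamma_0^s(S_0f)(\sigma)$.
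\end{Lemma}

\begin{proof}
Let $(t_n,z_n)\to(0,\sigma)$ with $z_n\in\Omega_{t_n}$, and put $d_n:=\delta_{t_n}(z_n)$ and $q_n:=S_{t_n}f(z_n)/d_n^s$. Two such sequences can be interlaced, so it suffices to show that $(q_n)$ converges.

Let $p_n\in\partial\Omega_{t_n}$ be nearest to $z_n$. Then $d_n\to0$, $p_n\to\sigma$ and $z_n=p_n-d_n\nu_{t_n}(p_n)$. Put $e:=-\nu(\sigma)$. By Lemma \ref{lem-geom}(b) there are orthogonal matrices $O_n\to\Id$ with $O_ne=-\nu_{t_n}(p_n)$. Define
\[
w_n(\xi):=S_{t_n}f(p_n+O_n\xi),\qquad\text{so that}\qquad q_n=w_n(d_ne)/d_n^s .
\]
The functions $w_n$ vanish outside a fixed ball $B_R(0)$, with $R>2r_0$. They converge pointwise to $S_0f(\sigma+\cdot)$, by Lemma \ref{lem-bounds} and the continuity of $S_0f$.

Fix $r\in(0,r_0]$. In the variable $\xi$, the ball $B:=B_r(re)=\{|\xi|^2<2r\,\xi\cdot e\}$ is interior to the domain and $-B$ is exterior, for every $n$. Once $d_n<r$, estimate \eqref{ball} at the point $d_ne$ gives
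\begin{equation}\label{qn}
\big|q_n-p_{N,s}(2r-d_n)^sI_n\big|\leq Cr^s,\qquad
I_n:=\int_{\R^N\setminus B}\frac{w_n(\xi)\,d\xi}{(|\xi|^2-2r\,\xi\cdot e)^s\,|\xi-d_ne|^N},
\end{equation}
with $C$ independent of $n$ and $r$.

We claim that $(I_n)$ converges. Let $\xi\notin B$. Then $|\xi-d_ne|\geq d_n$, and so $|\xi|\leq2|\xi-d_ne|$. Moreover
\[
|\xi+re|^2\leq r^2+2|\xi|^2\leq(r+|\xi|^2/r)^2,
\]
so $\xi$ is within distance $|\xi|^2/r$ of the exterior ball $-B$. Lemma \ref{lem-bounds} therefore gives $|w_n(\xi)|\leq Cr^{-s}|\xi|^{2s}$. Thus the integrand of $I_n$ is bounded by $Cr^{-s}$ times
\[
|\xi|^{2s-N}(|\xi|^2-2r\,\xi\cdot e)^{-s}\,1_{B_R(0)\setminus B}(\xi).
\]
This function is integrable. Indeed, in polar coordinates $\xi=\rho\theta$, with $b:=2r\,\theta\cdot e$, its integral is
\[
\int_{\mathbb S^{N-1}}\int_{b_+}^R\rho^{s-1}(\rho-b)^{-s}\,d\rho\,d\theta
\leq C\int_{\mathbb S^{N-1}}\Big(1+\log\frac{R}{2r|\theta\cdot e|}\Big)d\theta<\infty,
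\]
where the inner integral is estimated by substituting $\rho=|b|\tau$. The claim follows by dominated convergence.

By \eqref{qn}, the sequence $(q_n)$ is bounded and $\limsup q_n-\liminf q_n\leq2Cr^s$. It remains to let $r\to0$.
\end{proof}

As the limit exists at every boundary point, $\gamma_0^s(S_0f)$ is continuous on $\partial\Omega$. We can now describe $S_tf$ and $T_tf$ at distance of order $t$ from $\sigma$.

\begin{Lemma}\label{lem-blowup}
Let $\xi\in\R^N$ and $z_t=\sigma+t\xi+o(t)$. Put $\ell:=\gamma_0^s(S_0f)(\sigma)$ and $\lambda:=(Y(\sigma)-\xi)\cdot\nu(\sigma)$. Then, as $t\to0^+$,
\begin{align}
t^{-s}S_tf(z_t)&\to\ell\,\lambda_+^s,\label{lim-S}\\
t^{s}\,T_tf(z_t)&\to\frac{\Gamma(1+s)}{\Gamma(1-s)}\,\ell\,|\lambda|^{-s}\qquad\text{if }\lambda<0.\label{lim-T}
\end{align}
The same limits hold for $S_0f(z_t)$ and $T_0f(z_t)$, with $\lambda:=-\xi\cdot\nu(\sigma)$.
\end{Lemma}

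\begin{proof}
By Lemma \ref{lem-geom}(c), $\delta_t(z_t)/t\to\lambda$. So \eqref{lim-S} follows from Lemma \ref{lem-trace} if $\lambda>0$, and from Lemma \ref{lem-bounds} if $\lambda\leq0$.

Let $\lambda<0$. For small $t$ we have $\delta_t(z_t)\leq-t|\lambda|/2$, and
\[
t^sT_tf(z_t)=c_{N,s}\int\frac{t^{-s}S_tf(z_t+t\zeta)}{|\zeta|^{N+2s}}\,d\zeta .
\]
The numerator is bounded by $C(|\zeta|-|\lambda|/2)_+^s$, by Lemma \ref{lem-bounds}. It tends to $\ell\,(\lambda-\zeta\cdot\nu(\sigma))_+^s$, by \eqref{lim-S}. We apply dominated convergence, and then integrate over the hyperplanes $\{\zeta\cdot\nu(\sigma)=-\tau\}$, on which $c_{N,s}|\zeta|^{-N-2s}$ has integral $c_{1,s}|\tau|^{-1-2s}$. The limit is
\[
\ell\,c_{1,s}\int_{|\lambda|}^\infty\frac{(\tau-|\lambda|)^s}{\tau^{1+2s}}\,d\tau
=\ell\,c_{1,s}\,\frac{\Gamma(1+s)\Gamma(s)}{\Gamma(1+2s)}\,|\lambda|^{-s}.
\]
By the duplication formula, $c_{1,s}=\Gamma(1+2s)/(\Gamma(s)\Gamma(1-s))$, which proves \eqref{lim-T}. The last assertion is the case of the constant deformation $\Phi_t\equiv\Id$.
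\end{proof}

\section{Differentiability of the mapping \texorpdfstring{$t\mapsto\int f\,S_tg$}{t -> (f, S(t)g)}}

For $f,g\in L^\infty(\R^N)$ and $t\neq0$, set
\[
Q_t(f,g):=\frac1t\int f\,(S_tg-S_0g),\qquad
Q(f,g):=\Gamma(1+s)^2\int_{\partial\Omega}\gamma_0^s(S_0f)\,\gamma_0^s(S_0g)\,Y\cdot\nu\,d\sigma .
\]

\begin{Proposition}\label{prop-main}
We have $|Q_t(f,g)|\leq C\|f\|\|g\|$. As $t\to0$, $Q_t\to Q$ uniformly on compact subsets of $L^\infty(\R^N)\times L^\infty(\R^N)$.
\end{Proposition}

\begin{proof}
The forms are bilinear, so it suffices to prove the bound and the convergence for fixed $f,g$. We may take $t>0$, since the other case follows by considering $(\Phi_{-t})$.

Let $L_t:=\{-Mt\leq\delta\leq0\}$. By \eqref{thin},
\[
\Omega_t\setminus\Omega=L_t\cap\Omega_t,\qquad \Omega\setminus\Omega_t=\Phi_t(L_t)\cap\Omega .
\]
Since $S_tg$ vanishes outside $\Omega_t$ and $S_0f$ vanishes outside $\Omega$, the two integrals on the right of \eqref{identity} may be taken over $L_t$ and $\Phi_t(L_t)$. We parametrize these sets by
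\[
z_t^+:=\sigma+t\rho\,\nu(\sigma)\quad\text{and}\quad z_t^-:=\Phi_t(z_t^+),\qquad\sigma\in\partial\Omega,\quad 0<\rho<M .
\]
Both Jacobians are $t(1+O(t))$, uniformly. Hence
\begin{equation}\label{layer}
Q_t(f,g)=\int_{\partial\Omega}\int_0^M\Big[(1+O(t))A_t^+-(1+O(t))A_t^-\Big]\,d\rho\,d\sigma,
\end{equation}
where
\[
A_t^+:=\big[(f+T_0f)\,S_tg\big](z_t^+),\qquad A_t^-:=\big[(g+T_tg)\,S_0f\big](z_t^-).
\]
We have $|\delta(z_t^+)|=t\rho$. Also $|\delta_t(z_t^-)|\geq t\rho/2$, because $\Phi_t^{-1}$ is $2$-Lipschitz on $B_*$. Lemma \ref{lem-bounds} and \eqref{thin} thus give
\[
|A_t^\pm|\leq C\|f\|\|g\|\,(1+(t\rho)^{-s})\,t^s\leq C\|f\|\|g\|\,\rho^{-s}.
\]
This proves the bound on $Q_t$ and allows dominated convergence in \eqref{layer}.

Fix $(\sigma,\rho)$ and put $\alpha:=Y(\sigma)\cdot\nu(\sigma)\in[-M,M]$. Lemma \ref{lem-blowup} applies to $z_t^+$ with $\xi=\rho\nu(\sigma)$, and to $z_t^-$ with $\xi=\rho\nu(\sigma)+Y(\sigma)$. The value of $\lambda$ is $-\rho$ for both $T_0f(z_t^+)$ and $T_tg(z_t^-)$. It is $\alpha-\rho$ for $S_tg(z_t^+)$, and $-\alpha-\rho$ for $S_0f(z_t^-)$. The products $fS_tg$ and $gS_0f$ contribute $O(t^s)$. Therefore
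\[
A_t^\pm\to\frac{\Gamma(1+s)}{\Gamma(1-s)}\,\gamma_0^s(S_0f)(\sigma)\,\gamma_0^s(S_0g)(\sigma)\,\rho^{-s}(\pm\alpha-\rho)_+^s .
\]
Euler's Beta integral gives
\[
\int_0^M\rho^{-s}(\pm\alpha-\rho)_+^s\,d\rho=\Gamma(1-s)\Gamma(1+s)\,\alpha_\pm .
\]
Since $\alpha_+-\alpha_-=\alpha$, we conclude that $Q_t(f,g)\to Q(f,g)$.
\end{proof}

\section{Removal of the pole and proof of Theorem \ref{thm-G}}\label{sec-G}

Let $V\Subset\Omega$ be open. Choose $\eps>0$ such that $B_{2\eps}(x)\subset\Omega_t$ for all $x\in V$ and all small $t$. Let $\widetilde F\in C^\infty(\R^N)$ be radial and equal to $F$ outside $B_\eps(0)$, and put
\[
\eta:=F-\widetilde F,\qquad k:=\fl\widetilde F,\qquad \eta_x:=\eta(\cdot-x),\qquad k_x:=k(\cdot-x).
\]
The function $\eta$ is integrable and vanishes outside $B_\eps(0)$. The function $\widetilde F$ is bounded together with each of its derivatives, and hence so is $k$. In particular, $x\mapsto k_x$ is a smooth map from $\R^N$ to $L^\infty(\R^N)$.

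\begin{Lemma}\label{lem-pole}
For $x,y\in V$ and $g\in L^\infty(\R^N)$, we have $\gamma_0^s(G^s_\Omega(x,\cdot))=\gamma_0^s(S_0k_x)$ and
\begin{equation}\label{pointwise}
\frac{S_tg(x)-S_0g(x)}{t}=Q_t(k_x,g),\qquad
\frac{H^s_\Omega(x,y)-H^s_{\Omega_t}(x,y)}{t}=Q_t(k_y,k_x).
\end{equation}
Moreover, $H^s_\Omega$ is smooth and symmetric on $V\times V$.
\end{Lemma}

\begin{proof}
The function $\widetilde F(\cdot-x)-S_tk_x$ is bounded, continuous, $s$-harmonic in $\Omega_t$, and equal to $F(\cdot-x)$ outside $\Omega_t$. By (F2) it is $H^s_{\Omega_t}(x,\cdot)$, that is,
\begin{equation}\label{pole1}
S_tk_x=\widetilde F(\cdot-x)-H^s_{\Omega_t}(x,\cdot)=G^s_{\Omega_t}(x,\cdot)-\eta_x .
\end{equation}
Since $\eta_x=0$ near $\partial\Omega$, the two traces agree. By \eqref{sym}, \eqref{pole1} and (F1),
\begin{equation}\label{pole2}
\int k_x\,S_tg=\int g\,S_tk_x=S_tg(x)-\int g\,\eta_x .
\end{equation}
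The last integral does not depend on $t$, which gives the first identity in \eqref{pointwise}. The second follows from the first, applied at the point $y$ with $g=k_x$, and from \eqref{pole1}. Finally, \eqref{pole1} and \eqref{pole2} give
\[
H^s_\Omega(x,y)=\widetilde F(y-x)-\int k_y\,S_0k_x-\int k(z+y-x)\,\eta(z)\,dz,
\]
and each term on the right is smooth and symmetric in $(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-G}]
For $x,y\in\Omega$, let $\Lambda(x,y)$ be the right-hand side of \eqref{var-G}. On $V\times V$ it equals $Q(k_y,k_x)$, so it is continuous. The set $\{k_x:x\in\overline V\}$ is compact in $L^\infty(\R^N)$, and $V\Subset\Omega$ is arbitrary. Hence \eqref{pointwise} and Proposition \ref{prop-main} give
\begin{equation}\label{euler}
\frac{H^s_\Omega-H^s_{\Omega_t}}{t}\to\Lambda\qquad\text{locally uniformly in }\Omega\times\Omega .
\end{equation}
Let $x\neq y$, and write $x_t:=\Phi_t(x)$ and $y_t:=\Phi_t(y)$. Then
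\[
\frac{G^s_{\Omega_t}(x_t,y_t)-G^s_\Omega(x,y)}{t}
=\frac{(H^s_\Omega-H^s_{\Omega_t})(x_t,y_t)}{t}+\frac{G^s_\Omega(x_t,y_t)-G^s_\Omega(x,y)}{t}.
\]
The first term on the right tends to $\Lambda(x,y)$ by \eqref{euler}. Since $G^s_\Omega$ is smooth off the diagonal, the second tends to $\nabla_xG^s_\Omega(x,y)\cdot Y(x)+\nabla_yG^s_\Omega(x,y)\cdot Y(y)$. This proves both the differentiability and \eqref{var-G}.
\end{proof}

\section{Proof of Corollary \ref{cor-R}}

With $x_t=\Phi_t(x)$, we have
\[
\frac{R^s_{\Omega_t}(x_t)-R^s_\Omega(x)}{t}
=-\frac{(H^s_\Omega-H^s_{\Omega_t})(x_t,x_t)}{t}+\frac{H^s_\Omega(x_t,x_t)-H^s_\Omega(x,x)}{t}.
\]
The first term on the right tends to $-\Lambda(x,x)$ by \eqref{euler}. The second tends to $2\nabla_xH^s_\Omega(x,x)\cdot Y(x)$, because $H^s_\Omega$ is smooth and symmetric. \qed

\section{Proof of Theorem \ref{thm-u}}\label{sec-u}

Extend $h$ by zero outside a neighbourhood of $\overline\Omega$ on which it is bounded. Then $u_t=S_th$ for small $t$. By Lemma \ref{lem-pole} and Proposition \ref{prop-main},
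\[
\frac{u_t(x)-u(x)}{t}=Q_t(k_x,h)\to Q(k_x,h)\qquad\text{uniformly in }x\in V.
\]
The limit is continuous in $x$ and is the right-hand side of \eqref{var-u}. This proves the first assertion.

If $h$ is Lipschitz, then $u\in C^1(\Omega)$ by (F1). For $x\in V$ and $x_t=\Phi_t(x)$, we therefore get
\[
\frac{u_t(x_t)-u(x)}{t}=\frac{(u_t-u)(x_t)}{t}+\frac{u(x_t)-u(x)}{t}\to Q(k_x,h)+\nabla u(x)\cdot Y(x).
\]
So $u'(x)$ exists and equals the right-hand side of \eqref{var-u}. \qed

\appendix
\section{Proof of Lemma \ref{lem-geom}}\label{app}

Choose $\varphi\in C^{1,1}(\R^N)$ with $\Omega=\{\varphi>0\}$ and $\varphi=\delta$ near $\partial\Omega$. Put $\varphi_t:=\varphi\circ\Phi_t^{-1}$, so that $\Omega_t=\{\varphi_t>0\}$. By \eqref{close}, the functions $\varphi_t$ are bounded in $C^{1,1}(\overline{B_*})$ and converge to $\varphi$ in $C^1(\overline{B_*})$. Hence, for small $t$, we have $|\nabla\varphi_t|\geq1/2$ and $\nu_t=-\nabla\varphi_t/|\nabla\varphi_t|$ on $\partial\Omega_t$. This gives (b).

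By Taylor's formula there is $L\geq1$, independent of $t$, such that
\[
\big|\varphi_t(p+\zeta)+|\nabla\varphi_t(p)|\,\zeta\cdot\nu_t(p)\big|\leq L|\zeta|^2
\qquad\text{for }p\in\partial\Omega_t,\ |\zeta|\leq1 .
\]
Take $r_0:=1/(4L)$. The ball $B_{r_0}(p\mp r_0\nu_t(p))$ consists of the points $p+\zeta$ with $\mp\zeta\cdot\nu_t(p)>2L|\zeta|^2$. So $\pm\varphi_t>0$ on it, which is (a).

The function $\delta_t$ is $1$-Lipschitz and equals $\pm r_0$ at the centres of these two balls. Therefore
\[
r_0-|\zeta+r_0\nu_t(p)|\leq\delta_t(p+\zeta)\leq|\zeta-r_0\nu_t(p)|-r_0,
\]
and so $\delta_t(p+\zeta)=-\zeta\cdot\nu_t(p)+O(|\zeta|^2)$, uniformly in $t$ and $p$. Taking $p=\Phi_t(\sigma)$ and $\zeta=z_t-p=t(\xi-Y(\sigma))+o(t)$, and using (b), we obtain (c). \qed

\end{document}
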